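\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\title{The optimal size of a removable matching\\ in a $k$-connected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching of a $k$-connected graph is \emph{$k$-removable} if deleting its edges leaves a $k$-connected graph.
We prove that every $k$-connected graph of order $n$ and minimum degree $\delta$ has a $k$-removable matching of size $\min\{\delta,\lfloor n/2\rfloor\}$ if $\delta\ge k+2$, and of size $\min\{k,\lfloor n/2\rfloor\}$ if $\delta=k+1$.
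Both bounds are best possible for all $n$, $k$, and $\delta$.
This proves a conjecture of Li, Zhou, Fujita, and Mao, previously known for $k\le2$, and determines their function $f(k,\delta)$ completely.
For $\delta=k+1$ and $n\ge 2k+600$, we also show that the only graphs without a $k$-removable matching of size $k+1$ are the joins of a cycle and a graph on $k-1$ vertices, as conjectured by Hwang and Kim.
The main proof moves an uncovered vertex of a maximum $k$-removable matching and counts the separations that obstruct its moves.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple.
We write $\delta(G)$ for the minimum degree of a graph $G$, and $N_G(v)$ and $d_G(v)$ for the neighborhood and the degree of a vertex $v$.
If $F$ is a set of edges or a set of vertices, then $G-F$ is the result of deleting it.
The \emph{join} of two disjoint graphs is formed by adding all edges between them.

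A matching $M$ of a $k$-connected graph $G$ is \emph{$k$-removable} if $G-M$ is $k$-connected.
The study of such matchings goes back to the following theorem.

\begin{theorem}[Halin~\cite{Halin69}]\label{thm:Halin}
If $G$ is $k$-connected and $\delta(G)\ge k+1$, then $G-e$ is $k$-connected for some edge $e$.
\end{theorem}

Hasunuma~\cite{Hasunuma23} conjectured an extension of Theorem~\ref{thm:Halin} to trees, which Clay and Jord\'an~\cite{CJ26} have since proved.
Matchings were first considered by Li, Zhou, Fujita, and Mao~\cite{LZFM26}.
Every graph of order $n$ and minimum degree $\delta$ has a matching of size $\min\{\delta,\lfloor n/2\rfloor\}$, and they conjectured that preserving connectivity costs nothing once $\delta\ge k+2$.

\begin{conjecture}[{\cite[Conjecture~6.3]{LZFM26}}]\label{conj:LZFM}
Every $k$-connected graph $G$ of order $n$ with $\delta(G)\ge k+2$ has a $k$-removable matching of size $\min\{\delta(G),\lfloor n/2\rfloor\}$.
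\end{conjecture}

They proved the case $k=1$, and Hwang and Kim~\cite{HK26} proved the case $k=2$.
For general $k$, Chu, Kim, and Park~\cite{CKP26} obtained a $k$-removable matching of size $\delta(G)-k$ when $\delta(G)\ge2k+1$ and $n\ge2\delta(G)$.
Chu~\cite{Chu26} then showed that $\delta(G)\ge\max\{k+1,2m-2\}$ forces a $k$-removable matching of size $m$, except when $G\cong K_{2m-1}$, or when $(k,m)=(1,2)$ and $G$ is a cycle.
When $\delta(G)$ is close to $k$, this gives about half of the conjectured size.

We prove Conjecture~\ref{conj:LZFM}, together with the optimal bound for the remaining value $\delta(G)=k+1$.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer, and let $G$ be a $k$-connected graph of order $n$ with minimum degree $\delta\ge k+1$.
Then $G$ has a $k$-removable matching of size
\[
\begin{cases}
\min\{\delta,\lfloor n/2\rfloor\} & \text{if }\delta\ge k+2,\\
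\min\{k,\lfloor n/2\rfloor\} & \text{if }\delta=k+1.
\end{cases}
\]
\end{theorem}

The examples in~\cite{LZFM26,HK26} show that Theorem~\ref{thm:main} is sharp for all $n$, $k$, and $\delta$.
No matching has more than $\lfloor n/2\rfloor$ edges, and for $n\ge2\delta$ the graph $K_{\delta,n-\delta}$ has no matching of size $\delta+1$.
For $\delta=k+1$ and $n\ge2k+2$, take the join of a cycle and a graph on $k-1$ vertices.
A matching of size $k+1$ contains two edges of the cycle, and after their deletion the $k-1$ other vertices form a vertex cut.
Theorem~\ref{thm:main} contains Chu's theorem, apart from the case $(k,\delta,m)=(1,2,2)$, which is in~\cite{LZFM26}.

Hwang and Kim~\cite[Section~5]{HK26} conjectured that these joins are the only $k$-connected graphs with $\delta\ge k+1$ and $n\ge2k+2$ that have no $k$-removable matching of size $k+1$, and they proved this for $k=2$.
We confirm their conjecture whenever $n$ exceeds $2k$ by an absolute constant.

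\begin{theorem}\label{thm:join}
Let $G$ be a $k$-connected graph of order $n\ge2k+600$ with $\delta(G)\ge k+1$.
Then $G$ has a $k$-removable matching of size $k+1$, unless $G$ is the join of a cycle and a graph on $k-1$ vertices.
\end{theorem}

As in~\cite{CKP26,Chu26}, we start from a maximum $k$-removable matching and exchange edges.
We fix one uncovered vertex $v$ by minimizing a side of a separation, in the spirit of Mader's work on atoms~\cite{Mader71}.
This choice essentially prevents any other uncovered vertex from moving next to $v$.
A second uncovered vertex can still move to many positions, and at each of them several edges cannot be added to the matching.
A weighted form of Mader's theorem on cycles of essential edges~\cite{Mader72} then shows that there are too many such edges.

Section~\ref{sec:barriers} describes the separations that we use, and Section~\ref{sec:aux} chooses $v$.
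Theorems~\ref{thm:main} and~\ref{thm:join} are proved in Sections~\ref{sec:main} and~\ref{sec:join}, respectively.

\section{Barriers and blocked edges}\label{sec:barriers}

From now on, $G$ is a $k$-connected graph with vertex set $V$, order $n$, and minimum degree $\delta\ge k+1$, and \emph{removable} means $k$-removable.
Set
\[
\eps=\delta-k\qquad\text{and}\qquad b=n-1-\delta .
\]
Thus every vertex has at most $b$ non-neighbors other than itself.

For disjoint, possibly empty, sets $A,B\subseteq V$, the \emph{weight} of the pair $(A,B)$ is
\[
\omega(A,B)=|A|+|B|-(n-k).
\]
An edge \emph{crosses} $(A,B)$ if it joins $A$ to $B$.
A spanning subgraph $H$ of $G$ is $k$-connected if and only if every pair of nonempty sets with positive weight is crossed by an edge of $H$.
For any two pairs,
\begin{equation}\label{eq:mod}
\omega(A,B)+\omega(C,D)=\omega(A\cap C,B\cup D)+\omega(A\cup C,B\cap D),
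\end{equation}
and an edge crossing a pair on the right crosses a pair on the left.

Let $H$ be a $k$-connected spanning subgraph of $G$.
A \emph{barrier for $ac$ in $H$} is a pair $(A,B)$ of positive weight, with $a\in A$ and $c\in B$, such that $ac$ is the only edge of $H$ crossing it.
We call $B$ a \emph{lobe} of $a$ with \emph{entry} $c$; symmetrically, $A$ is a lobe of $c$.
A barrier has weight exactly one, since otherwise we could delete $a$ or $c$ from a side with at least two vertices.
So exactly $k-1$ vertices lie outside $A\cup B$, and
\begin{equation}\label{eq:sides}
(|A|-1)+(|B|-1)=b+\eps,\qquad |B|\ge d_H(c)-k+1.
\end{equation}

The next lemma is the uncrossing step behind Mader's theorem~\cite{Mader72}.
We include its short proof.

\begin{lemma}\label{lem:lobes}
Let $H$ be a $k$-connected spanning subgraph of $G$, and let $d_H(a)\ge k+1$.
Then lobes $B_1,\dots,B_\ell$ of $a$ in $H$ with distinct entries are pairwise disjoint.
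Consequently, $\sum_i(|B_i|-1)\le n-1-d_H(a)$.
\end{lemma}

\begin{proof}
Let $(A_1,B_1)$ and $(A_2,B_2)$ be two of the barriers, and suppose that $B_1\cap B_2\ne\emptyset$.
Neither entry lies in $B_1\cap B_2$, so no edge of $H$ crosses $(A_1\cup A_2,B_1\cap B_2)$.
By~\eqref{eq:mod}, the pair $(A_1\cap A_2,B_1\cup B_2)$ has weight at least two.
Every edge of $H$ crossing it is incident with $a$, so $A_1\cap A_2=\{a\}$ and $|B_1\cup B_2|\ge n-k+1$.
Since $a$ has only two neighbors in $B_1\cup B_2$, we get $d_H(a)\le k$, a contradiction.
The inequality follows because each $B_i$ contains exactly one neighbor of $a$ in $H$.
\end{proof}

Let $M$ be a removable matching.
If $M$ covers $y$, we write $y'$ for the \emph{partner} of $y$ in $M$, and $S'$ denotes the set of partners of the covered vertices of a set $S$.
For an edge $ac\notin M$, let $M[ac]$ be the matching obtained by deleting the edges of $M$ at $a$ and $c$ and adding $ac$.
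We say that $ac$ is \emph{inserted}.
The edge $ac$ is \emph{free} (for $M$) if $M[ac]$ is removable, and \emph{blocked} otherwise.

If $ac$ is blocked, then some pair of nonempty sets with positive weight is crossed only by edges of $M[ac]$.
Such a pair is a barrier for $ac$ in $G-M$, and we call it an \emph{$M$-barrier}.
It remains a barrier when the edges of $M$ at $a$ and $c$ are restored to $G-M$.
Hence, by~\eqref{eq:sides}, both of its sides have at least $\eps+1$ vertices.

\begin{lemma}\label{lem:blocked}
Let $M$ be a removable matching.
\begin{enumerate}
\item[(i)] The lobes $B_1,\dots,B_\ell$ of a vertex $a$ given by $M$-barriers for distinct edges at $a$ are pairwise disjoint, and $\sum_i(|B_i|-1)\le b$.
\item[(ii)] The blocked edges form a forest.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), restore the edge of $M$ at $a$, if there is one, and apply Lemma~\ref{lem:lobes}.
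If there were a cycle of $\ell$ blocked edges, then summing (i) over its vertices and using~\eqref{eq:sides} would give $\ell(b+\eps)\le\ell b$.
\end{proof}

\section{Auxiliary results on maximum removable matchings}\label{sec:aux}

In this section and the next, we suppose that $G$ is a counterexample to Theorem~\ref{thm:main}.
Let $r$ be the largest size of a removable matching.
Then $n\ge2r+2$ and
\begin{equation}\label{eq:r}
\delta-r\ge1,\qquad\text{with }\ \delta-r\ge2\ \text{ if }\eps=1.
\end{equation}
We call a removable matching of size $r$ \emph{optimal}, and we call the vertices that it misses its \emph{holes}.
An optimal matching $M$ has at least two holes, and every edge between two holes is blocked.
If $w$ is a hole and $wy$ is free, then $M[wy]$ is optimal, and the hole has moved from $w$ to $y'$.

We now choose an optimal matching $M_0$, a hole $v$ of $M_0$, and two sets $X$ and $Y$.

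\medskip\noindent
\emph{Case I: no optimal matching has two adjacent holes.}
Choose $M_0$ and $v$ arbitrarily.
Set $Y=\{v\}$ and $X=V\setminus(N_G(v)\cup\{v\})$.

\medskip\noindent
\emph{Case II: some optimal matching has two adjacent holes.}
Choose an optimal matching $M_1$, adjacent holes $v_0,u_0$, and a barrier $(Y\cup\{v_0\},X)$ for $v_0u_0$ in $G-M_1$, where $v_0\notin Y$, so that
\[
\mu=|Y|+1
\]
is as small as possible.
Then $|X|\ge\mu\ge2$ and $\omega(Y,X)=0$.
There are two subcases.
\begin{itemize}
\item[(IIa)] Suppose that $\eps\ge2$ and that some $y\in Y$ is a hole of $M_1$ or has a partner $y'$ such that $v_0y'$ is a free edge.
Set $v=y$, and set $M_0=M_1$ or $M_0=M_1[v_0y']$, respectively.
In the latter case $y'\notin X$, because the only neighbor of $v_0$ in $X$ is the hole $u_0$.
\item[(IIb)] Otherwise, set $v=v_0$ and $M_0=M_1$.
\end{itemize}
In Case II, every edge between $X$ and $Y$ belongs to $M_0$.

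\medskip
In all cases, $X$ contains a hole of $M_0$.
Let $\F$ be the family of optimal matchings that miss $v$ and have the same edges meeting $Y$ as $M_0$.
Set
\[
Z=V\setminus Y,\qquad \Theta=N_G(v)\setminus X,\qquad X_0=\{w\in X: N_G(w)\subseteq Z\}.
\]
For $M\in\F$, every hole in $X$ lies in $X_0$, and moving such a hole to another vertex of $X_0$ gives a member of $\F$.
Define
\[
(\gamma,\sigma)=
\begin{cases}
(d_G(v)-\delta,\,0) & \text{in Case I,}\\
(|X\setminus X_0|,\,\eps) & \text{in Case II,}
\end{cases}
\qquad\text{and}\qquad x=|X_0|+\gamma .
\]
In Case I we have $b=x$.
In Case II we have $x=|X|$ and $|Z|=x+k$, and
\begin{equation}\label{eq:b}
b=x+\mu-2-\eps\le 2x-2-\eps .
\end{equation}

In Case IIb, $X$ is a lobe of $v$ in $G-M$ for every $M\in\F$.
So Lemma~\ref{lem:lobes} and~\eqref{eq:b} give the following.

\begin{observation}\label{obs:small}
In Case IIb, let $M\in\F$.
Every lobe of $v$ in $G-M$ whose entry is not $u_0$ is disjoint from $X$ and has fewer than $\mu$ vertices.
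\end{observation}

The next lemma shows that a hole can move into $\Theta$ only along an edge between $X$ and $Y$.

\begin{lemma}\label{lem:pinned}
Let $M\in\F$.
\begin{enumerate}
\item[(i)] $M$ covers $\Theta$.
\item[(ii)] Let $w\in X$ be a hole, and let $wy$ be a free edge with $s=y'\in\Theta$.
Then Case II holds, $y\in X$, and $s\in Y$.
Moreover, there is a pair $(P,Q)$ of weight one, crossed only by edges of $M[wy]\cup\{vs\}$, such that $v,w\in P$, $\ y,s\in Q$, $\ |Q|\ge\mu$, and $(Y\cup P,X\cap Q)$ is a barrier for $wy$ in $G-M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, let $N=M$ and let $s$ be a hole in $\Theta$.
In the situation of (ii), let $N=M[wy]$.
Either way, $v$ and $s$ are adjacent holes of the optimal matching $N$, so Case II holds.
Let $(P,Q)$ be a barrier for $vs$ in $G-N$, with $v\in P$.
Then $|Q|\ge\mu$.
If $N\ne M$, then $y\notin P$, since $ys\notin N\cup\{vs\}$.
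Hence every edge crossing $(Y\cap P,X\cup Q)$ belongs to $N\cup\{vs\}$.

The vertex $v$ lies outside $X\cup Q$ and has at most two neighbors in it, so $|X\cup Q|\le b+2\le n-k$.
If $(Y\cap P,X\cup Q)$ had positive weight, then $Y\cap P$ would be nonempty, and the pair would be a barrier for $vs$ in $G-N$.
This contradicts the choice of $\mu$, so
\[
\omega(Y\cap P,X\cup Q)\le0 .
\]
Since $|Q|>|Y|$ and $\omega(Y,X)=0$, it follows that $X\cap Q\ne\emptyset$.
By~\eqref{eq:mod}, the pair $(Y\cup P,X\cap Q)$ has positive weight, so an edge of $G-M$ crosses it.
Such an edge does not join $Y$ to $X$, and so it crosses $(P,Q)$.
It is not $vs$, because $v,s\notin X$, and therefore it belongs to $N\setminus M$.

This proves (i).
In (ii), the edge must be $wy$, so $w\in P$ and $y\in X\cap Q$, and $(Y\cup P,X\cap Q)$ is a barrier for $wy$ in $G-M$.
Since $wy$ is free, this barrier is crossed by an edge of $M\setminus M[wy]$.
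That edge is $ys$, so $s\in Y$.
\end{proof}

For $M\in\F$, let $T(M)$ consist of the holes in $Z$ and the vertices of $Z$ whose partners lie in $\Theta$.
Let $\Gamma(M)=Z\setminus T(M)$.

\begin{lemma}\label{lem:j}
The number $j=\delta-|\Gamma(M)|$ is the same for all $M\in\F$, and $|T(M)|=x+j-\sigma$.
Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $\eps=1$, then $j\ge\gamma+4$ in Case I and $j\ge\gamma+3$ in Case II.
\item[(ii)] If $\eps\ge2$, then $j\ge\gamma+2$ in Cases I and IIa, and $j\ge\max\{\gamma+1,3\}$ in Case IIb.
\end{enumerate}
In particular, $j\ge2$, and $j=2$ implies $\gamma=0$.
\end{lemma}

\begin{proof}
Let $g$ be the number of covered vertices of $Y$ whose partners are not in $\Theta$.
It does not depend on $M\in\F$.
By Lemma~\ref{lem:pinned}(i), $|\Gamma(M)|=2r-|\Theta|-g$, so
\[
j=\delta-2r+|\Theta|+g .
\]
The formula for $|T(M)|$ follows from $|Z|=x+\delta-\sigma$.
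In Case I, $|\Theta|=\delta+\gamma$.
In Case II, the edges between $X$ and $Y$ give $g\ge\gamma$, and $|\Theta|$ is at least $\delta$ in Case IIa and at least $\delta-1$ in Case IIb.

By~\eqref{eq:r}, it remains to show that $g\ge2$ in Case IIb when $\eps\ge2$.
Since Case IIa does not apply, $M_0$ covers $Y$, and $vy'$ is blocked whenever $y\in Y$ and $y'\in\Theta$.
So $v$ has $\mu-1-g$ blocked edges of this kind, besides $vu_0$.
By Lemma~\ref{lem:blocked}(i) and~\eqref{eq:b},
\[
\mu-1-g\le\eps(\mu-1-g)\le b-(x-1)=\mu-1-\eps .
\]
Thus $g\ge\eps\ge2$.
\end{proof}

Let $M\in\F$, and let $w\in X_0$ be a hole.
An edge $wy$ is \emph{closed} (for $M$) if it is blocked or if $y\in T(M)$.
A closed edge that is free is called \emph{weak}.
By Lemma~\ref{lem:pinned}(ii), a weak edge $wy$ has $y\in X\setminus X_0$, so there are no weak edges in Case I or when $\gamma=0$.
Every closed edge has a barrier in $G-M$: an $M$-barrier if it is blocked, and the barrier of Lemma~\ref{lem:pinned}(ii) if it is weak.
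By~\eqref{eq:sides}, the corresponding lobe of $w$ has at least $\eps+1$ vertices in the first case and at least $\eps$ in the second.

\begin{lemma}\label{lem:x}
Let $M\in\F$, and let $u\in X_0$ be a hole with at least $t$ closed edges.
In Case I, $x\ge\eps t$.
In Case II, $x\ge\eps t+1-\gamma$, and $x\ge t$ if $\eps=1$.
\end{lemma}

\begin{proof}
Case I follows from Lemma~\ref{lem:blocked}(i), so assume Case II.
Let $(A,B)$ be a barrier for an edge $uy$ in $G-M$, and suppose that $B$ meets $Y$.
Since $y\notin Y$, no edge of $G-M$ crosses $(A\cup X,B\cap Y)$.
By~\eqref{eq:mod}, $(A\cap X,B\cup Y)$ is also a barrier for $uy$.
By Lemma~\ref{lem:lobes}, this happens for at most one $y$.
So all but at most one of the lobes given by the closed edges at $u$ lie in $Z$.

The vertex $u$ has at most $|Z|-1-\delta=x-1-\eps$ non-neighbors in $Z\setminus\{u\}$, and it has at most $\gamma$ weak edges.
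Hence $x-1-\eps\ge\eps(t-1)-\gamma$, as required.

Now let $\eps=1$, so that Case IIb holds, and let $\ell$ be the number of weak edges at $u$.
If $\ell=0$, the same count gives $x-2\ge t-1$.
Suppose that $\ell\ge1$.
Take a weak edge $uy$, let $s=y'$, and let $(P,Q)$ be as in Lemma~\ref{lem:pinned}(ii).
The edge $vs$ is free.
Indeed, an $M$-barrier for $vs$ would also be a barrier in $G-M[uy]$, and Observation~\ref{obs:small} would contradict the choice of $\mu$.

In $G-M[vs]$, the set $Q$ is a lobe of $u$ with entry $y$.
A lobe $B\subseteq Z$ of $u$ given by an $M$-barrier contains neither $y$ nor $s$, so it is also a lobe in $G-M[vs]$.
By Lemma~\ref{lem:lobes}, it is disjoint from $Q$.
The $\ell$ weak edges give $\ell$ neighbors of $v$ in $Y$, and only one of them is in $Q$.
Hence $|Q\cap Y|\le\mu-\ell$, and $Q\cap Z$ contains at least $\ell-1$ non-neighbors of $u$.
Therefore $x-2\ge(t-\ell-1)+(\ell-1)$.
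\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the assumptions and notation of Section~\ref{sec:aux}.
For $M\in\F$ and a hole $u\in X_0$, let $E(M,u)$ be the set of covered vertices $w\in X_0$ such that $uw'$ is not a free edge.
Choose $M$ and $u$ so that $\eta=|E(M,u)|$ is minimum.
Unless stated otherwise, partners are taken in $M$.

We call the vertices of $X_0\setminus E(M,u)$ \emph{sources}, and we let $p$ be their number.
For a source $w$, set $M_w=M$ if $w$ is a hole of $M$, and $M_w=M[uw']$ otherwise.
Then $M_w\in\F$, and $w$ is a hole of $M_w$.
By the closed edges of $w$ we mean its closed edges for $M_w$.
Set $T=T(M)$ and $t=j+\eta$, and note that
\[
x=p+\eta+\gamma .
\]

\begin{claim}\label{clm:closed}
Every source has at least $j$ closed edges to $T$, and at least $t$ closed edges to $T\cup X_0'$.
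\end{claim}

\begin{proof}
Let $w$ be a source.
All its neighbors lie in $Z$, so at least $\delta-|\Gamma(M_w)|=j$ of them lie in $T(M_w)$.
Moreover, $T(M_w)\subseteq T\cup\{w\}$.

The partners in $M_w$ of the vertices of $E(M_w,w)$ form a subset of $\Gamma(M_w)$ of size at least $\eta$.
This subset is contained in $X_0'\cup\{u\}$, and every edge from $w$ to it is blocked for $M_w$.
At most $\delta-j-\eta$ vertices of $\Gamma(M_w)$ lie outside it.
Since $u\in T$, the second assertion follows.
\end{proof}

For each source $w$ and each closed edge $wy$, we fix a barrier in $G-M_w$, as described before Lemma~\ref{lem:x}.
If $wy$ is blocked for $M$, we take an $M$-barrier.
This is allowed because $M[wy]\subseteq M_w[wy]$.

We call $wy$ \emph{unstable} if $w$ is covered by $M$ and $uw'$ crosses the fixed barrier, and \emph{stable} otherwise.
The barrier of a stable edge is a barrier in $G-M$, and it is an $M$-barrier unless the edge is weak.
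If $wy$ is unstable, then $u$ lies in the lobe of $w$, because $w'$ does not.
Also $y\ne u$ in that case, since an $M_w$-barrier for $wu$ is not crossed by $uw'$.
By Lemma~\ref{lem:lobes}, we obtain the following.
\begin{equation}\label{eq:unstable}
\parbox{0.85\textwidth}{A source has at most one unstable edge. It has none if it is a hole of $M$ or is adjacent to $u$.}
\end{equation}

\begin{claim}\label{clm:weak}
If $\eps=1$, then no two sources have stable weak edges to the same vertex.
\end{claim}

\begin{proof}
Suppose that $w_1y$ and $w_2y$ are stable and weak.
Then Case IIb holds.
Let $s=y'$, and let $(P_i,Q_i)$ be the pair given by Lemma~\ref{lem:pinned}(ii) for $w_iy$.
If $M$ covers $w_i$, then $w_i'\notin Q_i$.
In that case $uw_i'$ does not cross $(P_i,Q_i)$, since otherwise it would cross $(Y\cup P_i,X\cap Q_i)$.
So $(P_i,Q_i)$ is crossed only by $w_iy$, by $vs$, and by edges of $M\setminus\{ys\}$.
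In particular, $w_1\notin P_2$ and $w_2\notin P_1$.

Thus $vs$ is the only edge of $G-M$ crossing $(P_1\cap P_2,Q_1\cup Q_2)$.
Since $y\in X\cap Q_1$, Observation~\ref{obs:small} shows that this pair has weight at most zero.
Let $Q^*=(Q_1\cap Q_2)\setminus\{y\}$.
By~\eqref{eq:mod}, $(P_1\cup P_2,Q^*)$ is a barrier for $vs$ in $G-M$, and so $|Q^*|<\mu$ by Observation~\ref{obs:small}.
The edges of $M$ crossing this barrier have an end in $Q_1$ and differ from $ys$.
Hence they belong to the optimal matching $M_{w_1}[w_1y]$, which has $v$ and $s$ as holes.
This contradicts the choice of $\mu$.
\end{proof}

An \emph{arc} is an ordered pair $(w,y)$ such that $w$ is a source and $wy$ is a stable closed edge of $w$, except that we omit the weak edges when $\eps=1$.
Set $\gamma^*=\gamma$ if Case II holds and $\eps=1$, and $\gamma^*=0$ otherwise.
By Claim~\ref{clm:weak}, at most $\gamma^*$ pairs are omitted.
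For $S\subseteq Z$, let $\alpha(S)$ be the number of arcs $(w,y)$ with $y\in S$, and set
\[
\tau(S)=p+|S|-\alpha(S).
\]
We bound $\tau(S)$ from both sides.

\begin{claim}\label{clm:lower}
Let $S\subseteq Z$.
\begin{enumerate}
\item[(i)] $\tau(S)\,b\ge\eps\alpha(S)-\gamma$, and $\tau(S)\,b\ge\alpha(S)$ if $\eps=1$.
\item[(ii)] If there are no weak edges, then $\tau(S)\,b\ge\eps tp$.
\end{enumerate}
\end{claim}

\begin{proof}
Sum $(|A|-1)+(|B|-1)$ over the barriers $(A,B)$ of the arcs $(w,y)$ with $y\in S$, where $w\in A$ and $y\in B$.
By~\eqref{eq:sides}, the sum is $\alpha(S)(b+\eps)$.

For a fixed source $w$, the terms $|B|-1$ add up to at most $b$, by Lemma~\ref{lem:lobes} in $G-M_w$.
For a fixed $y\in S$ at which no weak arc ends, the terms $|A|-1$ add up to at most $b$, by Lemma~\ref{lem:blocked}(i).
If a weak arc ends at $y$, then $\eps\ge2$ and $d_{G-M}(y)\ge\delta-1\ge k+1$.
So these terms add up to at most $b+1$, by Lemma~\ref{lem:lobes} in $G-M$.
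There are at most $\gamma$ such vertices $y$, and none if $\eps=1$.
This proves (i).

If there are no weak edges, then each closed edge of $w$ that was not counted lowers the bound at $w$ by at least $\eps$.
The sources have at least $tp$ closed edges in total, so
\[
\alpha(S)(b+\eps)\le(p+|S|)b-\eps\bigl(tp-\alpha(S)\bigr).
\]
This proves (ii).
\end{proof}

\begin{claim}\label{clm:upper}
There is a set $S\subseteq Z$ with $\alpha(S)\ge(t-1)p+1-\gamma^*$ and
\begin{equation}\label{eq:U1}
\tau(S)\le(4-t)p+t+\eta+\gamma+\gamma^*-\sigma-3 .
\end{equation}
If $\eta=0$, there is a set $S\subseteq Z$ with the same lower bound on $\alpha(S)$ and
\begin{equation}\label{eq:U2}
\tau(S)\le(3-t)p+t+\gamma+\gamma^*-\sigma-2 .
\end{equation}
\end{claim}

\begin{proof}
Start with $S=T\cup X_0'$ for the first assertion, and with $S=T$ for the second.
Here $|T|=p+\eta+\gamma+j-\sigma$ and $|X_0'|\le p+\eta-1$.
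By Claim~\ref{clm:closed} and~\eqref{eq:unstable}, every source has at least $t-1$ stable closed edges to $S$, and $u$ has at least $t$.
This gives the bound on $\alpha(S)$.

We can lower the resulting bound on $\tau(S)$ by one.
If some source is adjacent to $u$, then it also has at least $t$ stable closed edges to $S$.
Otherwise no arc ends at $u$, and we delete $u$ from $S$.
Substituting these values into the definition of $\tau(S)$ gives~\eqref{eq:U1} and~\eqref{eq:U2}.
\end{proof}

When $j=2$, we cannot afford to lose one edge at every source.
The next claim limits the total loss.

\begin{claim}\label{clm:j2}
If $j=2$, then there is a set $S\subseteq Z$ with
\begin{equation}\label{eq:U3}
\tau(S)\le\eta+3-\sigma .
\end{equation}
\end{claim}

\begin{proof}
Here $\gamma=0$, there are no weak edges, and $|T|=p+\eta+2-\sigma$.
If every source has two arcs to $T$, take $S=T$.
So let $w$ be a source with fewer.
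Then $w$ has exactly two neighbors in $T(M_w)$, and hence it is adjacent to every vertex of $\Gamma(M_w)$.
Moreover, it has an unstable edge $wy$ with $y\in T(M_w)$, and it is not adjacent to $u$.

Let $z=w'$, and let $(A,B)$ be the fixed barrier for $wy$.
Then $w,z\in A$ and $u,y\in B$.
Since $wy$ is unstable, it is not blocked for $M$, so $M^*=M[wy]$ is removable.
This matching misses $u$ and $z$, and $(A,B)$ is a barrier for $zu$ in $G-M^*$.

We show that $az$ is not a free edge for $M_a$, for any source $a\notin\{u,w\}$.
Suppose that it is.
Then $a\ne z$, and $a\ne y$ because $az$ does not cross $(A,B)$.
If $M$ covers $a$, then $a'\in\Gamma(M_w)$, so $a'\ne y$ and $a'$ is adjacent to $w$.
The matching $N=M_a[az]$ belongs to $\F$, has $w$ as a hole, and satisfies $y\in T(N)$.
So there is an $N$-barrier $(C,D)$ for $wy$, with $w\in C$.
We have
\[
N[wy]\subseteq M^*\cup\{az,ua'\},
\]
where $ua'$ is absent if $a$ is a hole of $M$.
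Since $M^*$ is removable, at least one of $az$ and $ua'$ crosses $(C,D)$.
Neither $z$ nor $a'$ lies in $D$, because they are neighbors of $w$ other than $y$.
There are three possibilities.
\begin{itemize}
\item If both edges cross, then $z\in C$ and $u\in D$. So $uz$ crosses $(C,D)$, although $uz\notin N[wy]$.
\item If only $ua'$ crosses, then $A$ and $C$ are lobes of $u$ in $G-M^*$ with distinct entries. Both contain $w$, contrary to Lemma~\ref{lem:lobes}.
\item If only $az$ crosses, then $B$ and $D$ are lobes of $z$ in $G-M^*$ with distinct entries. Both contain $y$, contrary to Lemma~\ref{lem:lobes}.
\end{itemize}
This proves the assertion.

Let $S=T\cup\{z\}$.
For each source $a\notin\{u,w\}$, we have $z\in\Gamma(M_a)$, so $a$ has at least three neighbors in $T(M_a)\cup\{z\}$.
The edges to these neighbors are closed, and so $a$ has at least two arcs to $S$.
Also, $u$ has at least two arcs to $S$, and $w$ has at least one.
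Thus $\alpha(S)\ge2p-1$.
As in Claim~\ref{clm:upper}, either a source adjacent to $u$ gives one more arc, or we can delete $u$ from $S$.
Hence $\tau(S)\le p+(|T|+1)-(2p-1)-1=\eta+3-\sigma$.
\end{proof}

It remains to compare the bounds.
Below, $\alpha$ and $\tau$ are evaluated at the set $S$ given by the upper bound that we quote.
Lemma~\ref{lem:x} applies to $u$ by Claim~\ref{clm:closed}, and the bounds on $\eta+\gamma$ come from Lemma~\ref{lem:j}.
Note that one of the following holds: $t\ge4$; or $t=3$ and $\eta=0$; or $j=2$ and $\eta\le1$.

\medskip\noindent
\emph{Case I with $\eps\ge2$.}
Here $\eta+\gamma\le t-2$ and $b=x\ge2t$, so $p\ge b-t+2\ge4$.
By Claim~\ref{clm:lower}(ii),
\[
\tau b\ge2t(b-t+2)=(t+1)b+(t-1)b-2t(t-2)>(t+1)b .
\]
So $\tau>t+1$.
But~\eqref{eq:U1} gives $\tau\le(4-t)(p-2)+3\le3$ if $t\ge4$, \eqref{eq:U2} gives $\tau\le2$ if $t=3$ and $\eta=0$, and~\eqref{eq:U3} gives $\tau\le t+1$ if $j=2$.

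\medskip\noindent
\emph{Case I with $\eps=1$.}
Here $\eta+\gamma\le t-4$ and $b=x\ge t$, so $p\ge4$ and $b\le p+t-4$.
By~\eqref{eq:U1}, $\tau\le(4-t)(p-2)+1\le1$.
But Claim~\ref{clm:lower}(ii) gives $\tau b\ge tp>b$.

\medskip\noindent
\emph{Case II with $\eps\ge2$.}
Here $\sigma\ge2$, $\eta+\gamma\le t-1$, and $x\ge2t+1-\gamma$, so $p\ge3$.
By~\eqref{eq:b}, $b\le2x-4\le2p+2t-6$.
If $t\ge4$, then~\eqref{eq:U1} gives $\tau\le(4-t)(p-2)+2\le2$.
But by Claim~\ref{clm:lower}(i),
\[
\tau b-2b\ge2(t-1)p+2-(t-1)-2(2p+2t-6)=(t-3)(2p-5)>0 .
\]
If $t=3$ and $\eta=0$, then~\eqref{eq:U2} gives $\tau\le1$, while Claim~\ref{clm:lower}(i) gives $\tau b\ge4p>b$.
If $j=2$ and $\eta\le1$, then~\eqref{eq:U3} gives $\tau\le2$.
In this last case $\gamma=0$ and $b\le2p-2$, so Claim~\ref{clm:lower}(ii) gives $\tau b\ge4p>2b$.

\medskip\noindent
\emph{Case II with $\eps=1$.}
Here $\sigma=1$, $\gamma^*=\gamma$, $\eta+\gamma\le t-3$, and $x\ge t$, so $p\ge3$.
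If $\eta=0$, then~\eqref{eq:U2} gives $\tau\le(3-t)(p-3)\le0$, while Claim~\ref{clm:lower}(i) gives $\tau b\ge\alpha>0$.
If $\eta\ge1$, then $0\le\gamma\le t-4$, and~\eqref{eq:U1} gives $\tau\le(4-t)(p-3)+1\le1$.
But $b\le2p+2t-9$ by~\eqref{eq:b}, so Claim~\ref{clm:lower}(i) gives
\[
\tau b-b\ge(t-1)p+1-(t-4)-(2p+2t-9)=(t-3)(p-3)+5>0 .
\]

Every case leads to a contradiction, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:join}}\label{sec:join}

We drop the assumptions and notation of Sections~\ref{sec:aux} and~\ref{sec:main}.
We first observe that one insertion blocks few edges at each vertex.

\begin{lemma}\label{lem:perturb}
Let $N$ and $N[e]$ be removable matchings, and let $a$ be a vertex not on $e$.
Then at most two edges at $a$ that are disjoint from $e$ are free for $N$ and blocked for $N[e]$.
\end{lemma}

\begin{proof}
An $N[e]$-barrier for such an edge is crossed by $e$, so the lobe of $a$ contains an end of $e$.
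These lobes are disjoint by Lemma~\ref{lem:blocked}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Suppose that $G$ has no removable matching of size $k+1$.
By Theorem~\ref{thm:main}, $\delta=k+1$ and $G$ has a removable matching $M$ of size $k$.
Unless stated otherwise, partners and free and blocked edges refer to $M$.
Let $U_0$ be the set of vertices missed by $M$, so that $|U_0|\ge600$.
For $i=1,2$, let $A_i$ be the set of covered vertices with at least $60$ free edges to $U_{i-1}$, and set $U_i=U_0\cup A_i'$.
Then $A_1\subseteq A_2$.
Write $a_i=|A_i|$ and $a_0=0$.

\begin{claim}\label{clm:repair}
Let $N$ be obtained from $M$ by deleting at most one edge and then inserting at most two disjoint edges, each step giving a removable matching.
If $N$ misses $\ell$ vertices of $A_2$, then $|N|+\ell\le k$.
\end{claim}

\begin{proof}
Suppose not.
We cover $k+1-|N|\le4$ of these vertices one at a time, using at most two insertions for each.
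Call a vertex \emph{touched} once it has been an end of an inserted or deleted edge.
An insertion touches at most four vertices, and each new insertion is preceded by at most nine others.
By Lemma~\ref{lem:perturb}, a vertex of $A_i$ that is on no inserted edge therefore still has at least $60-9\cdot6-2>0$ free edges, for the current matching, to untouched vertices of $U_{i-1}$.

To cover a missed vertex $z\in A_2$, insert such an edge $zw$ with $w\in U_1$.
If $w\in U_0$, the matching has grown by one.
Otherwise $w'\in A_1$ has become uncovered, and we insert such an edge from $w'$ to $U_0$.
Again the matching has grown by one.
The other missed vertices of $A_2$ are touched, so they remain uncovered.
In the end we obtain a removable matching of size $k+1$, a contradiction.
\end{proof}

By Claim~\ref{clm:repair}, no edge of $M$ has both ends in $A_2$, and every edge with both ends in $U_2$ is blocked.
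In particular, $a_2\le k$.

\begin{claim}\label{clm:rich}
We have $a_2\ge k-1$.
If $a_2=k-1$, then $a_2-a_1\le k/180$.
\end{claim}

\begin{proof}
For $i=1,2$, each vertex of $U_{i-1}$ has at least $k+1-a_i$ edges in $G-A_i$, and none of them is in $M$.
Any such edge that is free ends at one of the $2(k-a_i)$ covered vertices outside $A_i\cup A_i'$.
So there are at most $118(k-a_i)$ such free edges.
The blocked edges of $G-A_i$ form a forest, in which the degrees of the vertices of $U_{i-1}$ sum to at most
\[
2|U_{i-1}|+|V\setminus(A_i\cup U_{i-1})|=2|U_{i-1}|+2(k-a_i)+a_i-a_{i-1}.
\]
Hence
\[
|U_{i-1}|\,(k-1-a_i)\le120(k-a_i)+a_i-a_{i-1}.
\]
If $k-a_1\ge2$, the case $i=1$ gives $k-a_1\le a_1/180$.
This proves the second assertion.
If $k-a_2\ge2$, the case $i=2$ gives
\[
300(k-a_2)+a_1\le120(k-a_2)+a_2-a_1 .
\]
This is impossible, since $a_2-a_1\le k-a_1\le a_1$.
\end{proof}

Let $L=G-A_2$.

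\begin{claim}\label{clm:notk}
We have $a_2=k-1$.
\end{claim}

\begin{proof}
Suppose that $a_2=k$.
Then $V(L)=U_2$, so all edges of $L$ are blocked.
Thus $L$ is a forest, and it has no isolated vertex.
Let $w$ be a leaf of $L$ with neighbor $y$.
Let $(P,Q)$ be an $M$-barrier for $wy$ with $w\in P$, and set $S=V\setminus(P\cup Q)$.
Since $w$ is adjacent to all of $A_2$, we have $Q\subseteq V(L)$.

As $|S|=k-1$, every vertex of $Q$ has a neighbor in $Q$.
If it has only one, then it is adjacent to all of $S$ and is an end of a crossing edge.
The forest induced by $Q$ has two leaves in one component, so a vertex of $S\cap V(L)$ would close a cycle in $L$.
Hence $S=A_2\setminus\{z\}$ for some $z\in P\cap A_2$, and only $wy$ and $zz'$ can cross $(P,Q)$.
It follows that $Q$ induces a path from $y$ to $z'$, and that $Q\cup\{w\}$ induces a component of $L$.
Moreover, $y$ is adjacent to every vertex of $A_2$ except $z$.

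Now apply the same argument to the leaf $z'$.
It shows that $w$ is the partner of a vertex of $A_2$ that is adjacent to no inner vertex of this component, and in particular not to $y$.
That vertex must be $z$, so $w=z'$, a contradiction.
\end{proof}

Thus $L$ is connected and $\delta(L)\ge2$, and every vertex of degree two in $L$ is adjacent to all of $A_2$.
Let $c_1c_2$ be the edge of $M$ in $L$, and let $N=M\setminus\{c_1c_2\}$.
We have the following.
\begin{equation}\label{eq:forest}
\text{If an edge $w_1w_2$ of $L$ is free for $N$, then $L-\{w_1,w_2\}$ is a forest.}
\end{equation}
Indeed, by Lemma~\ref{lem:blocked}(ii), a cycle of $L-\{w_1,w_2\}$ would contain an edge that is free for $N[w_1w_2]$.
Inserting it would contradict Claim~\ref{clm:repair}.

Every edge of $L$ that is not blocked for $M$ is incident with $c_1$ or $c_2$.
Since $c_1,c_2\notin A_2$, there are at most $1+118+2(a_2-a_1)$ such edges.
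As $|V(L)|\ge k+601$, Claim~\ref{clm:rich} and Lemma~\ref{lem:blocked}(ii) give
\[
|E(L)|\le|V(L)|+118+k/90<\tfrac65|V(L)| .
\]
The sum of $1/d_L(w_1)+1/d_L(w_2)$ over the edges $w_1w_2$ of $L$ equals $|V(L)|$, so one of its terms exceeds $5/6$.
Hence $L$ has an edge $w_1w_2$ whose ends both have degree two.

Suppose that $w_1w_2$ is blocked for $N$.
The common neighbors of $w_1$ and $w_2$ lie outside both sides of an $N$-barrier, so these sides partition $V(L)$.
Thus $w_1w_2$ is a bridge of $L$, and $L$ has two disjoint cycles.
By Lemma~\ref{lem:blocked}(ii), one of them contains an edge that is free for $N$, contrary to~\eqref{eq:forest}.

Therefore $w_1w_2$ is free for $N$, and~\eqref{eq:forest} gives $|E(L)|\le3+(|V(L)|-3)=|V(L)|$.
So $L$ is a cycle, and each of its vertices is adjacent to all of $A_2$.
This completes the proof.
\end{proof}

\section{Concluding remarks}

For integers $\delta>k\ge1$, Li, Zhou, Fujita, and Mao~\cite{LZFM26} defined $f(k,\delta)$ to be the largest size of a $k$-removable matching that is guaranteed in every $k$-connected graph with minimum degree at least $\delta$ and order at least $2\delta$.
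They asked for its exact value.
It was known for $k\le2$~\cite{LZ​FM26,HK26} and for $(k,\delta)=(3,4)$~\cite{Chu26}.
We can now answer the question in full.

\begin{corollary}\label{cor:f}
For every $k\ge1$, we have $f(k,k+1)=k$, and $f(k,\delta)=\delta$ for all $\delta\ge k+2$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives the lower bounds, and the examples following it give the upper bounds.
\end{proof}

What remains open is the list of extremal graphs for $\delta=k+1$.
We have not proved the conjecture of Hwang and Kim when $k\ge3$ and $2k+2\le n<2k+600$, and we made no attempt to optimize the constant in Theorem~\ref{thm:join}.
By Theorem~\ref{thm:main}, a counterexample in this range would have minimum degree exactly $k+1$, and its largest $k$-removable matching would have exactly $k$ edges.

\begin{thebibliography}{9}

\bibitem{Chu26}
H.~Chu,
A sharp extension of Halin's removable-edge theorem to matchings,
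arXiv:2608.09394, 2026.

\bibitem{CKP26}
H.~Chu, R.~Kim, and B.~Park,
Minimum degree conditions for removable matchings in $k$-connected graphs,
arXiv:2607.17533, 2026.

\bibitem{CJ26}
A.~D.~W.~Clay and T.~Jord\'an,
Removable trees and matchings in $k$-connected and $k$-edge-connected graphs,
arXiv:2608.03643, 2026.

\bibitem{Halin69}
R.~Halin,
A theorem on $n$-connected graphs,
\emph{J. Combin. Theory} 7 (1969), 150--154.

\bibitem{Hasunuma23}
T.~Hasunuma,
Connectivity preserving trees in $k$-connected or $k$-edge-connected graphs,
\emph{J. Graph Theory} 102 (2023), 423--435.

\bibitem{HK26}
J.~Hwang and R.~Kim,
Removable matchings in $2$-connected graphs,
arXiv:2609.06918, 2026.

\bibitem{LZFM26}
H.~Li, M.~Zhou, S.~Fujita, and Y.~Mao,
From Halin's edge removability to matching removability in $k$-connected graphs,
arXiv:2605.24035, 2026.

\bibitem{Mader71}
W.~Mader,
Eine Eigenschaft der Atome endlicher Graphen,
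\emph{Arch. Math.} 22 (1971), 333--336.

\bibitem{Mader72}
W.~Mader,
Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen,
\emph{Arch. Math.} 23 (1972), 219--224.

\end{thebibliography}

\end{document}
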